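\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\wC}{\widetilde C}
\newcommand{\wpi}{\widetilde\pi}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Scrollar invariants and the gonality sequence]{Scrollar invariants of partitions\\ and the gonality sequence}
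\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castryck, Vermeulen and Zhao attach a multiset of scrollar invariants to each partition of the degree $n$ of a simply branched covering $C\to\PP^1$. They left open what these numbers mean, apart from two families of partitions, and when they are balanced. We prove that, if the number of parts is bounded and $n$ is large, the least invariant is given by an explicit formula in the gonality sequence of $C$. We compute all the invariants for almost all partitions on every curve, and for all rectangular partitions when the covering is general and $n$ exceeds the genus. This solves the balancedness problem in these cases.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:C\to\PP^1$ be a simply branched covering of degree $n\ge2$, where $C$ is a smooth complex projective curve of genus $g$. The Galois closure of $\pi$ has group $S_n$, so each partition $\lambda$ of $n$ gives a vector bundle
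$$
E_\lambda\simeq\bigoplus_j\cO_{\PP^1}(-e_{\lambda,j}).
$$
Castryck, Vermeulen and Zhao \cite{cvz} call the $e_{\lambda,j}$ the scrollar invariants of $\lambda$. They proved that a hook gives sums of the classical scrollar invariants, and that a hook with one extra box gives the splitting type of a syzygy bundle in the relative canonical resolution. They found no interpretation for any other partition, the first cases being $(3,3)$ and $(2,2,2)$, and expected these invariants to be unrelated to known ones \cite[\S1.6]{cvz}. They also asked for which $n$, $g$ and $\lambda$ the invariants of a general covering are balanced, that is, differ from one another by at most $1$ \cite[Problem 6]{cvz}. For the two families just mentioned there are results in \cite{b}, \cite{bp} and \cite{bh}. For arbitrary $\lambda$, Landesman and Litt showed that successive invariants of a general covering differ by at most $1$ \cite[Example 1.3.7]{ll}.

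In this paper we show that the remaining invariants are governed by the Brill--Noether theory of $C$. Write $e(\lambda)$ for the least invariant of $\lambda$, and $d_r$ for the least degree of a linear series of dimension $r$ on $C$. If the number of parts of $\lambda$ is bounded and $n$ is large, then
\begin{equation}\label{main}
e(\lambda)=\min_{r\ge0}\,\{d_r+\lambda_{r+2}+\lambda_{r+3}+\cdots\}
\end{equation}
(Theorem \ref{thmmain}). No generality is required of $C$ or $\pi$. In several cases it is enough that $\pi^*\cO_{\PP^1}(1)$ be non-special. Under this hypothesis $e(\lambda)=d_r$ if $\lambda$ has $r+1$ parts, all greater than $g$, and $e(n-k,k)=\min\{k,d_1\}$ if $n\ge g+2$ (Theorem \ref{thmeff}). Thus the whole gonality sequence can be read off from the Galois closure of a single covering of large degree. The nearest results of this kind concern syzygies: those of an embedding of large degree determine $d_1$ by Ein and Lazarsfeld \cite{el}, and those of its secant varieties determine the other $d_r$ by Choe, Kwak and Park \cite{ckp}.

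We also give a closed formula for the entire multiset of invariants in two situations (Theorem \ref{thmall}). The first covers every curve and every partition with $\lambda_{g+1}>g$, and so almost all partitions as $n\to\infty$. The second covers every rectangular partition for a general covering with $n>g$. In both we obtain a complete answer to \cite[Problem 6]{cvz} (Proposition \ref{propbal} and Theorem \ref{thmbal}). We do not solve that problem for all triples $(n,g,\lambda)$; in particular the range $n\le g$ is not treated.

The upper bounds come from Specht's construction, applied to sections of line bundles on $C$. For the lower bounds we extend $E_\lambda$ to the complete linear system containing the fibres of $\pi$. A Fourier--Mukai argument \cite{mu} transfers its cohomology to the Jacobian, where it becomes that of a Schur functor of the Picard complex. The final appeal to Serre vanishing follows the pattern of \cite{el}.

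Section 2 collects notation and standard results. Section 3 introduces the extension of $E_\lambda$ and proves the upper bounds, and Section 4 carries out the transfer to the Jacobian. Formula \eqref{main} is proved in Section 5. In Section 6 we compute complete multisets, and in Section 7 we apply this to balancedness and to coverings of degree $6$. Section 8 contains comments and questions.

Throughout, $\pi$ is simply branched, so each fibre has at least $n-1$ points. We put $L=\pi^*\cO_{\PP^1}(1)$ and $N=n-g$. When $L$ is non-special, $|L|\simeq\PP^N$ and $N\ge1$.

\section{Background}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$, let $\ell(\lambda)$ be the number of parts, $\lambda^*$ the transpose, $V_\lambda$ the irreducible representation of $S_n$ and $\chi_\lambda$ its character. For $r\ge-1$ put
$$
t_r(\lambda):=\lambda_{r+2}+\lambda_{r+3}+\cdots,
$$
the number of boxes below the first $r+1$ rows. Let $\wpi:\wC\to\PP^1$ be the Galois closure of $\pi$ and define
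$$
E_\lambda:=(\wpi_*\cO_{\wC}\otimes V_\lambda)^{S_n}.
$$
Then $e(\lambda)$ is the least $s$ with $h^0(E_\lambda(s))>0$. We denote the largest invariant by $e^+(\lambda)$.

The \emph{gonality sequence} is given by
$$
d_r:=\min\{\deg\xi\;|\;\xi\in\Pic(C),\ h^0(\xi)\ge r+1\},
$$
so that $d_0=0$. We call $C$ \emph{Brill--Noether general} if, for $r\ge0$ and $g-d+r\ge0$, each component of $W^r_d(C)$ has dimension $g-(r+1)(g-d+r)$.

Fix $p\in C$. Let $\cL_d$ be the Poincar\'e bundle on $C\times\Pic^d(C)$ which is trivial on $\{p\}\times\Pic^d(C)$. For an effective divisor $\Gamma$ of large degree, the direct image of the resolution $\cL_d(\Gamma)\to\cL_d(\Gamma)|_\Gamma$ of $\cL_d$ is a complex of vector bundles
$$
Q_d=[F^0\to F^1]
$$
on $\Pic^d(C)$, in degrees $0$ and $1$. Its fibre at $\xi$ has cohomology $H^*(C,\xi)$.

The following facts will be used freely.
\begin{itemize}
\item The sequence $d_r$ is strictly increasing, and $d_r\le g+r-\lfloor\frac g{r+1}\rfloor$, with equality if $r\ge g$ or $C$ is Brill--Noether general \cite[Chapter V]{acgh}.
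\item The bundle $L$ is non-special if $n\ge2g-1$. For a general covering with $n>g$, it is non-special and $C$ is Brill--Noether general.
\item The bundle $(F^0)^*$ is ample, and $\ch(Q_d)=d-g+1-\theta$, where $\theta^g=g!$ \cite[Chapters VII and VIII]{acgh}.
\item The invariants of $\lambda$ have sum $\frac12(g+n-1)(\dim V_\lambda-\chi_\lambda(\tau))$, where $\tau$ is a transposition \cite{cvz}.
\item A vector bundle $F$ on $\PP^N$ with $H^i(F(d))=0$ for all $d$ and all $0<i<N$ is a direct sum of line bundles (Grothendieck and Horrocks, see \cite[Chapter I, \S2]{oss}).
\end{itemize}

For a bounded complex $Q$ of vector bundles or vector spaces we set
$$
S^\lambda Q:=(Q^{\otimes n}\otimes V_\lambda)^{S_n},
$$
where $S_n$ acts on $Q^{\otimes n}$ with the usual sign rule. This operation commutes with taking duals and fibres and, for vector spaces, with taking cohomology. The next lemma is a part of the hook theorem of Berele and Regev \cite{br}.

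\begin{lem}\label{lemhook}
Let $H=H^0\oplus H^1$ be a graded vector space with $\dim H^0=r+1$, where $r\ge-1$. If $S^\lambda H$ is non-zero in degree $j$, then
$$
j\ge t_r(\lambda)\quad\text{and}\quad\dim H^1\ge\lambda_{r+2}.
$$
\end{lem}

\begin{proof}
The part of degree $j$ is the sum of the spaces $S^\alpha H^0\otimes S^{\beta^*}H^1$ with $|\beta|=j$, taken with Littlewood--Richardson multiplicities $c^\lambda_{\alpha\beta}$; here the Schur functors are those of ungraded spaces. In a non-zero term, $\alpha\subset\lambda$ has at most $r+1$ parts. This gives the first inequality. It also shows that the skew diagram $\lambda^*/\alpha^*$ has a column of length $\lambda_{r+2}$. A Littlewood--Richardson tableau of this shape has distinct entries in that column, so $\lambda_{r+2}\le\ell(\beta^*)\le\dim H^1$.
\end{proof}

We also need a form of the acyclicity lemma of Peskine and Szpiro \cite{ps}.

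\begin{lem}\label{lemdepth}
Let $\cK$ be a bounded complex of vector bundles on a smooth variety $P$ with $\HH^c(P,\cK)\ne0$. Then there exist an irreducible closed subset $Z\subset P$ and an integer $j\le c-\codim Z$ such that $H^j(\cK|_\xi)\ne0$ for all $\xi\in Z$.
\end{lem}

\begin{proof}
Let $\cH^a$ be the lowest non-zero cohomology sheaf of $\cK$; then $a\le c$. Let $Z$ be a component of its support, with generic point $\eta$ and codimension $b$. The module $\cH^a_\eta$ is non-zero and of finite length over a regular local ring of dimension $b$. Hence $\operatorname{Tor}_b(\cH^a_\eta,k(\eta))\ne0$. Since $\operatorname{Tor}_i=0$ for $i>b$, this is a corner term of the hyper-Tor spectral sequence, and it equals $H^{a-b}(\cK\otimes k(\eta))$. By semicontinuity we can take $j=a-b$.
\end{proof}

\section{Preliminaries}

The quotient map $q:C^n\to C^{(n)}$ onto the symmetric product is finite and flat, so
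$$
\cV_\lambda:=(q_*\cO_{C^n}\otimes V_\lambda)^{S_n}
$$
is a vector bundle. The fibres of $\pi$ form a line $\Lambda\subset|L|\subset C^{(n)}$, which we identify with the target of $\pi$. For a line bundle $\xi$ on $C$, the bundle $\xi^{\boxtimes n}$ with its permutation action descends to a line bundle $\xi^{(n)}$ on $C^{(n)}$, and the same is true in families. The divisors containing a given point cut out a hyperplane in $|L|$, so $\xi^{(n)}$ restricts to $\cO_{|L|}(\deg\xi)$.

\begin{lem}\label{lemdual}
We have $\cV_\lambda|_\Lambda\simeq E_\lambda$. On $|L|$ there is an isomorphism $\cV_\lambda^*\simeq\cV_{\lambda^*}(g+n-1)$. In particular
\begin{equation}\label{eqdual}
e^+(\lambda)=g+n-1-e(\lambda^*).
\end{equation}
\end{lem}

\begin{proof}
The scheme $q^{-1}(\Lambda)$ parametrizes orderings of the fibres of $\pi$. It is \'etale over $\Lambda$ away from the branch points. Near a branch point, the two points which come together are $\pm z$, where $z^2=t$ is a local coordinate on $\Lambda$. Hence $q^{-1}(\Lambda)$ is locally a disjoint union of copies of $z^2=t$. It is therefore smooth and equal to $\wC$, which proves the first statement.

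The invariant pairing $V_\lambda\otimes V_{\lambda^*}\to V_{(1^n)}$ induces a pairing $\cV_\lambda\otimes\cV_{\lambda^*}\to\cV_{(1^n)}$, which is perfect where $q$ is \'etale. At a general point of the diagonal, $q$ again has the local form $t=z^2$. Writing $V^\pm$ for the eigenspaces of a transposition in $V_\lambda$, the three bundles are locally
$$
V^+\otimes\cO\oplus V^-\otimes z\cO,\qquad V^+\otimes z\cO\oplus V^-\otimes\cO,\qquad z\cO.
$$
So the pairing is perfect in codimension $1$, and hence everywhere on $C^{(n)}$. The square of $\cV_{(1^n)}$ is the ideal of the diagonal, which meets $\Lambda$ transversally in $2g+2n-2$ points. Thus $\cV_{(1^n)}$ restricts to $\cO_{|L|}(-g-n+1)$.
\end{proof}

The resulting duality on $\PP^1$ is due to \cite{cvz}; see also \cite{v}. We turn to upper bounds.

\begin{prop}\label{propupper}
Let $\xi$ be a line bundle on $C$ with $\pi_*\xi\simeq\bigoplus_{j=1}^n\cO_{\PP^1}(-a_j)$, where $a_1\le\dots\le a_n$. Then
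$$
e(\lambda)\le\deg\xi+\sum_ja_j\lambda_j.
$$
\end{prop}

\begin{proof}
Denote the right hand side by $s$. The splitting gives sections $u_j\in H^0(\xi\otimes L^{a_j})$. Let $p_1,\dots,p_n:\wC\to C$ be the projections, so that $p_i^*L=\wpi^*\cO(1)$ for all $i$. To a decomposition of $\{1,\dots,n\}$ into subsets $R_j$ of sizes $\lambda_j$ we associate
$$
\prod_j\prod_{i\in R_j}p_i^*u_j\;\in\;H^0\Big(\wC,\,\xi^{\boxtimes n}\otimes\wpi^*\cO\big(\textstyle\sum a_j\lambda_j\big)\Big)=H^0(\wC,\wpi^*\cO(s)).
$$
This defines an $S_n$-equivariant map on the permutation module of type $\lambda$. That module contains $V_\lambda$ as the span of the polytabloids \cite[\S4]{j}. The polytabloid of a tableau is sent to the product, over its columns $I$, of the determinants
$$
\Delta_I=\det(p_i^*u_j)_{i\in I,\ 1\le j\le|I|}.
$$

The $n\times n$ matrix $(p_i^*u_j)$ is invertible over every point of $\PP^1$ which is not a branch point. So for each size $|I|$, some $\Delta_I$ is non-zero. As $S_n$ permutes the subsets of that size transitively, all the $\Delta_I$ are non-zero. Since $\wC$ is irreducible, the product is non-zero too. Hence $V_\lambda$ occurs in $H^0(\wC,\wpi^*\cO(s))$, which means that $h^0(E_\lambda(s))>0$.
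\end{proof}

\begin{cor}\label{corupper}
{\em (i)} For every covering, $e(\lambda)\le g+\ell(\lambda)-1$.

{\em (ii)} Let $L$ be non-special and $0\le r<\ell(\lambda)$. If $r=\ell(\lambda)-1$ or $\ell(\lambda)\le N$, then $e(\lambda)\le d_r+t_r(\lambda)$.
\end{cor}

\begin{proof}
For $0\le r<n$, a general line bundle $\xi$ of degree $g+r$ has $h^0(\xi)=r+1$ and $h^0(\xi\otimes L^{-1})=0$. So $a_1=\dots=a_{r+1}=0$, and $r=\ell(\lambda)-1$ gives (i).

For (ii) we choose $\xi$ of degree $d_r$ with the same two properties. If $d_r=g+r$, a general $\xi$ will do. Otherwise any $\xi$ of degree $d_r$ with $h^0(\xi)=r+1$ is special, so it receives no non-zero map from the non-special bundle $L$. Again $a_1=\dots=a_{r+1}=0$. Since $\xi$ is effective, $h^1(\xi)\le g$, so at most $g$ of the $a_j$ exceed $1$. Thus $a_j\le1$ for $j\le N$, and Proposition \ref{propupper} applies.
\end{proof}

\section{Cohomology on the complete linear system}

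In this section $L$ is non-special. We write $H^i(\cV_\lambda(d))$ for cohomology on $|L|\simeq\PP^N$.

\begin{lem}\label{lemkoszul}
There exist integers $d$ and $i$ with $0\le i<N$, $d+i=e(\lambda)$ and $H^i(\cV_\lambda(d))\ne0$.
\end{lem}

\begin{proof}
The line $\Lambda$ is cut out by $N-1$ linear forms. The $i$th term of its Koszul resolution, for $0\le i<N$, is a sum of copies of $\cO(-i)$. Tensor this resolution with $\cV_\lambda(e(\lambda))$. If all the groups $H^i(\cV_\lambda(e(\lambda)-i))$ were zero, then $E_\lambda(e(\lambda))$ would have no sections.
\end{proof}

\begin{prop}\label{proprec}
For each integer $d$ there is an algebraically trivial line bundle $A$ on $\Pic^d(C)$ such that, for all $i$,
$$
H^i(\cV_\lambda(d))\simeq\HH^{g+i}\big(\Pic^d(C),\,S^\lambda Q_d\otimes A^{-1}\big).
$$
\end{prop}

\begin{proof}
Consider $\cL_d^{(n)}$ on $C^{(n)}\times\Pic^d(C)$. Let $A$ be its restriction to $\{D\}\times\Pic^d(C)$ for some $D=\sum x_i\in|L|$. This is the tensor product of the bundles $\cL_d|_{\{x_i\}\times\Pic^d(C)}$, so it is algebraically trivial. We compute the cohomology of
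$$
\mathcal M=\pr_1^*\cV_\lambda\otimes\cL_d^{(n)}\otimes\pr_2^*A^{-1}
$$
by means of the two projections.

The $n$th external power over $\Pic^d(C)$ of the resolution defining $Q_d$ is an $S_n$-equivariant resolution of $\cL_d^{\boxtimes n}$ by sheaves without higher direct images. Its direct image is $Q_d^{\otimes n}$. Tensoring with $V_\lambda$ and taking invariants gives
\begin{equation}\label{eqpr2}
R\pr_{2*}\mathcal M\simeq S^\lambda Q_d\otimes A^{-1}.
\end{equation}

Now let $u:C^{(n)}\to\Pic^n(C)$ be the Abel map and fix $\xi_0\in\Pic^d(C)$. The maps $u^*$ and $\xi\mapsto(\xi\otimes\xi_0^{-1})^{(n)}$ identify $\Pic^0(C^{(n)})$ with the dual abelian variety of $\Pic^n(C)$ and with $\Pic^d(C)$ respectively. Let $\cP$ be the corresponding Poincar\'e bundle on $\Pic^n(C)\times\Pic^d(C)$, normalized at the origins $L$ and $\xi_0$. By the seesaw principle,
$$
\cL_d^{(n)}\otimes\pr_2^*A^{-1}\simeq\pr_1^*\xi_0^{(n)}\otimes(u\times1)^*\cP.
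$$
The derived direct image of $\cP$ on $\Pic^n(C)$ is the structure sheaf of the point $L$, placed in degree $g$ (see \cite[\S13]{m} or \cite{mu}). Since $h^1(L)=0$, the map $u$ is smooth along its fibre $|L|$. Base change and the projection formula therefore give
\begin{equation}\label{eqpr1}
R\pr_{1*}\mathcal M\simeq\cV_\lambda\otimes\xi_0^{(n)}\otimes\cO_{|L|}[-g]\simeq\cV_\lambda|_{|L|}(d)[-g].
\end{equation}
The result follows from \eqref{eqpr2} and \eqref{eqpr1}.
\end{proof}

\begin{prop}\label{propkey}
Suppose that $H^i(\cV_\lambda(d))\ne0$ with $i<N$. Then there exist $r\ge0$ and an irreducible closed subset $Z\subset\Pic^d(C)$ whose general member $\xi$ satisfies
$$
h^0(\xi)=r+1,\qquad h^1(\xi)\ge\lambda_{r+2},\qquad t_r(\lambda)\le i+\dim Z.
$$
Moreover $d\ge d_r$ and $\dim Z\le d-r$.
\end{prop}

\begin{proof}
By Proposition \ref{proprec} and Lemma \ref{lemdepth}, there exist $Z$ and $j\le i+\dim Z$ such that $S^\lambda H^*(C,\xi)$ is non-zero in degree $j$ for all $\xi\in Z$. Put $r=h^0(\xi)-1$ for general $\xi\in Z$. Lemma \ref{lemhook} gives the two displayed inequalities. If $r=-1$, then $n=t_{-1}(\lambda)\le i+g<n$, which is absurd. So $r\ge0$ and $d\ge d_r$. Finally, the fibres of $C^{(d)}\to\Pic^d(C)$ over $Z$ have dimension at least $r$, so $\dim Z+r\le d$.
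\end{proof}

Lemma \ref{lemkoszul} and Proposition \ref{propkey} together yield

\begin{cor}\label{corlower}
For some $r\ge0$ we have $e(\lambda)\ge\max\{d_r,\;r+t_r(\lambda)\}$.
\end{cor}

\section{Partitions with a bounded number of parts}

We begin with two cases in which the bounds already obtained agree.

\begin{theorem}\label{thmeff}
Let $L$ be non-special.

{\em (i)} If $\lambda$ has exactly $r+1$ parts and $\lambda_{r+1}>d_r-r$, then $e(\lambda)=d_r$. This applies in particular if $\lambda_{r+1}>g$.

{\em (ii)} If $n\ge g+2$ and $1\le k\le\frac n2$, then $e(n-k,k)=\min\{k,d_1\}$.
\end{theorem}

\begin{proof}
The upper bounds are contained in Corollary \ref{corupper}(ii). For the lower bounds we use Corollary \ref{corlower}.

(i) For $j\ge r$ we have $d_j\ge d_r$. For $0\le j<r$,
$$
j+t_j(\lambda)\ge j+(r-j)\lambda_{r+1}\ge r-1+\lambda_{r+1}\ge d_r.
$$

(ii) Here $t_0(\lambda)=k$, and $d_j\ge d_1$ for $j\ge1$.
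\end{proof}

In general the two bounds differ because of the term $\dim Z$ in Proposition \ref{propkey}. The next lemma removes this term when $n$ is large.

\begin{lem}\label{lemserre}
Fix $C$, $d$ and $\ell$. For all sufficiently large $n$, the following holds for every covering of degree $n$ and every $\lambda$ with $\ell(\lambda)\le\ell$. If $H^i(\cV_\lambda(d))\ne0$ with $i<N$, then there exists $r\ge0$ with $d\ge d_r$ and $i\ge t_r(\lambda)$.
\end{lem}

\begin{proof}
We take $n\ge2g-1$, so that $L$ is non-special. Put $G_0=((F^0)^*)^{\oplus\ell}$ and $G_1=((F^1)^*)^{\oplus\ell}$. Then
$$
\bigoplus_{n\ge0}\Sym^n(Q_d^*\otimes\CC^\ell)=\textstyle\bigwedge^\bullet G_1\otimes\Sym^\bullet G_0
$$
is a bounded complex of finitely generated graded modules over $\Sym^\bullet G_0$. Let $M=\bigoplus M_n$ be the sum of its cohomology sheaves. This is again a finitely generated graded module, so it defines a coherent sheaf $\widetilde M$ on the projective bundle $\rho:\PP(G_0)\to\Pic^d(C)$. For large $n$ we have $R\rho_*\widetilde M(n)=M_n$. The bundle $G_0$ is ample. So Fujita's form of Serre vanishing \cite[Theorem 1.4.35]{l} gives
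\begin{equation}\label{eqfuj}
H^b(M_n\otimes A)=H^b(\widetilde M(n)\otimes\rho^*A)=0\qquad(b>0)
\end{equation}
for all algebraically trivial $A$, once $n$ exceeds a bound independent of $A$.

Put $\cK=S^\lambda Q_d$. By Cauchy's formula, $\cK^*$ is a direct summand of $\Sym^n(Q_d^*\otimes\CC^\ell)$. Hence its cohomology sheaves are direct summands of $M_n$. Proposition \ref{proprec}, Serre duality and \eqref{eqfuj} now give
$$
H^i(\cV_\lambda(d))^*\simeq\HH^{-i}(\cK^*\otimes A)\simeq H^0(\cH^{-i}(\cK^*)\otimes A).
$$
So the highest non-zero cohomology sheaf of $\cK^*$ has degree $-j$ with $j\le i$. Formation of the highest cohomology sheaf commutes with taking fibres. Thus $S^\lambda H^*(C,\xi)$ is non-zero in degree $j$ for any $\xi$ in its support. With $r=h^0(\xi)-1$, Lemma \ref{lemhook} gives $t_r(\lambda)\le i$. Since $i<n$, we have $r\ge0$, and therefore $d\ge d_r$.
\end{proof}

We can now prove \eqref{main}.

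\begin{theorem}\label{thmmain}
For every curve $C$ and every $\ell\ge1$ there is an integer $n_0$ with the following property. If $\pi:C\to\PP^1$ is a simply branched covering of degree $n\ge n_0$ and $\lambda$ is a partition of $n$ with at most $\ell$ parts, then
$$
e(\lambda)=\min_{r\ge0}\,\{d_r+t_r(\lambda)\}.
$$
\end{theorem}

\begin{proof}
Choose $n_0\ge\max\{2g-1,g+\ell\}$ so large that Lemma \ref{lemserre} applies to all $d$ with $0\le d\le g+\ell-1$. The minimum is attained for some $r<\ell(\lambda)$, so it is an upper bound for $e(\lambda)$ by Corollary \ref{corupper}(ii).

Take $d$ and $i$ as in Lemma \ref{lemkoszul}. Then $d\ge0$ by Proposition \ref{propkey}, and $d\le e(\lambda)\le g+\ell-1$ by Corollary \ref{corupper}(i). Lemma \ref{lemserre} provides $r\ge0$ with $e(\lambda)=d+i\ge d_r+t_r(\lambda)$.
\end{proof}

\section{Large and rectangular partitions}

We say that $\lambda$ is \emph{large} for $C$ if
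$$
\lambda_{h^0(\xi)+1}>h^1(\xi)
$$
for every line bundle $\xi$ with $h^0(\xi)>0$ and $h^1(\xi)>0$. This says that the diagram of $\lambda$ contains all the boxes $(h^0(\xi)+1,h^1(\xi)+1)$. By Serre duality, $\lambda$ is large if and only if $\lambda^*$ is. Since both dimensions are at most $g$, every partition with $\lambda_{g+1}>g$ is large. For fixed $g$, the number of other partitions of $n$ grows only polynomially in $n$.

If $\lambda$ is large, then $\lambda_1\ge g+1$, $\ell(\lambda)\ge g+1$ and $L$ is non-special. This is clear for $g=0$. For $g\ge1$ it follows by taking $\xi=\cO_C$ and $\xi=K_C$; the first choice gives $\lambda_2\ge g+1$ and hence $n\ge2g+2$.

\begin{lem}\label{lemvan}
Put $\ell=\ell(\lambda)$ and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\lambda$ is large for $C$;
\item[(b)] $\lambda=(m^\ell)$, $L$ is non-special and $C$ is Brill--Noether general;
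\item[(c)] $\lambda=(m,m)$ and $L$ is non-special.
\end{itemize}
Then $H^i(\cV_\lambda(d))=0$ for $i<N$ and $d<d_{\ell-1}$. Moreover $e(\lambda)=d_{\ell-1}$.
\end{lem}

\begin{proof}
Suppose that such a group is non-zero, and take $r$, $Z$ and $\xi$ as in Proposition \ref{propkey}. Since $d_r\le d<d_{\ell-1}$, we have $r+2\le\ell$. So $h^1(\xi)\ge\lambda_{r+2}>0$, which is impossible in case (a).

In cases (b) and (c) we have $h^1(\xi)\ge m$ and
$$
n-(r+1)m=t_r(\lambda)\le i+\dim Z<n-g+\dim Z.
$$
Therefore
$$
\dim W^r_d(C)\ge\dim Z>g-(r+1)h^1(\xi)=g-(r+1)(g-d+r).
$$
This is excluded in case (b). In case (c) we have $r=0$, and the inequality reads $\dim Z>d$, contrary to Proposition \ref{propkey}.

The last assertion follows from Lemma \ref{lemkoszul} and Corollary \ref{corupper}(ii).
\end{proof}

Define a polynomial in $d$, depending only on $\lambda$ and $g$, by
$$
P_\lambda(d):=\frac1{n!}\sum_{\sigma\in S_n}\chi_\lambda(\sigma)\,\frac{\partial^g}{\partial z^g}\bigg|_{z=0}\ \prod_c\,(d-g+1+|c|z),
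$$
where $c$ runs over the cycles of $\sigma$, fixed points included, and $|c|$ is the length of $c$.

\begin{lem}\label{lemchi}
If $L$ is non-special, then $\chi(|L|,\cV_\lambda(d))=P_\lambda(d)$.
\end{lem}

\begin{proof}
The class of $S^\lambda Q_d$ in the Grothendieck ring is obtained by applying the Schur function $s_\lambda$ to $[F^0]-[F^1]$. In terms of Adams operations, it is
$$
\frac1{n!}\sum_\sigma\chi_\lambda(\sigma)\prod_c\psi^{|c|}[Q_d].
$$
Now $\ch(\psi^j[Q_d])=d-g+1-j\theta$. By Proposition \ref{proprec} and Riemann--Roch on $\Pic^d(C)$, the required Euler characteristic is $(-1)^g\int\ch(S^\lambda Q_d)$. This equals $P_\lambda(d)$, because $\theta^g=g!$.
\end{proof}

\begin{theorem}\label{thmall}
Suppose either that $\lambda$ is large for $C$, or that $\lambda$ is rectangular, $L$ is non-special and $C$ is Brill--Noether general. Put $\ell=\ell(\lambda)$. Then
$$
e(\lambda)=g+\ell-1-\left\lfloor\frac g\ell\right\rfloor,\qquad e^+(\lambda)=n-\lambda_1+\left\lfloor\frac g{\lambda_1}\right\rfloor,
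$$
and the scrollar invariants of $\lambda$ are given by
\begin{equation}\label{eqall}
\sum_jx^{e_{\lambda,j}}=(1-x)^{n-g+1}\sum_{d\ge e(\lambda)}P_\lambda(d)\,x^d.
\end{equation}
\end{theorem}

\begin{proof}
In both cases $d_r=g+r-\lfloor\frac g{r+1}\rfloor$ for $r=\ell-1$ and for $r=\lambda_1-1$. Lemma \ref{lemvan} applies to $\lambda$ and to $\lambda^*$. Together with \eqref{eqdual}, it gives the values of $e(\lambda)$ and $e^+(\lambda)$.

In both cases we also have $g<\ell\lambda_1$. So $\lfloor g/\ell\rfloor\le\lambda_1-1$ and $\lfloor g/\lambda_1\rfloor\le\ell-1$, and hence
\begin{equation}\label{eqsum}
d_{\ell-1}+d_{\lambda_1-1}\ge2g.
\end{equation}
By Lemma \ref{lemdual} and Serre duality on $\PP^N$,
$$
H^i(\cV_\lambda(d))^*\simeq H^{N-i}(\cV_{\lambda^*}(2g-2-d)).
$$
If $d\ge d_{\ell-1}$, then $2g-2-d<d_{\lambda_1-1}$ by \eqref{eqsum}, and Lemma \ref{lemvan} shows that this group is zero for $i>0$. So $\cV_\lambda(d)$ has cohomology only in degree $0$ for $d\ge d_{\ell-1}$, and only in degree $N$ for $d<d_{\ell-1}$.

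It follows that $\cV_\lambda|_{|L|}$ is a sum of line bundles. Restricting to $\Lambda$, we see that it is $\bigoplus_j\cO(-e_{\lambda,j})$. Hence
$$
\sum_dh^0(\cV_\lambda(d))\,x^d=(1-x)^{-N-1}\sum_jx^{e_{\lambda,j}}.
$$
The coefficient of $x^d$ on the left is $0$ for $d<e(\lambda)$, and is $P_\lambda(d)$ for $d\ge e(\lambda)$ by Lemma \ref{lemchi}.
\end{proof}

\begin{rem}{\em
For $g=0$ every partition is large and $P_\lambda(d)=\dim S^\lambda\CC^{d+1}$. By \cite[\S7.19]{s}, formula \eqref{eqall} then says that the invariants are the numbers of descents of the standard tableaux of shape $\lambda$. For any $g$, the invariants of a large partition depend only on $\lambda$ and $g$.}
\end{rem}

\section{Balanced invariants}

Write $b(\lambda):=n-\lambda_1-\ell(\lambda)+1$ for the number of boxes outside the first row and the first column.

\begin{prop}\label{propbal}
{\em (i)} For every covering, $e^+(\lambda)-e(\lambda)\ge b(\lambda)-g$. So the invariants of $\lambda$ are never balanced if $b(\lambda)\ge g+2$.

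{\em (ii)} If $\lambda$ is large for $C$, then equality holds in {\em (i)}, and the invariants are balanced if and only if $b(\lambda)\le g+1$.

{\em (iii)} If $L$ is non-special, $\lambda_1\le N$ and $\ell(\lambda)\le N$, then $e^+(\lambda)-e(\lambda)\ge|b(\lambda)-g|$.
\end{prop}

\begin{proof}
By \eqref{eqdual}, the difference is $g+n-1-e(\lambda)-e(\lambda^*)$. For (i), apply Corollary \ref{corupper}(i) to $\lambda$ and $\lambda^*$. Part (ii) follows from Theorem \ref{thmall}, in which both integer parts vanish. In (iii), Corollary \ref{corupper}(ii) with $r=0$ gives $e(\lambda)\le n-\lambda_1$ and $e(\lambda^*)\le n-\ell(\lambda)$. So the difference is also at least $g-b(\lambda)$.
\end{proof}

\begin{theorem}\label{thmbal}
Let $2\le\ell\le m$ and let $\pi$ be a general covering of degree $n=\ell m>g$. The scrollar invariants of $(m^\ell)$, or equivalently those of $(\ell^m)$, are balanced if and only if one of the following holds:
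\begin{itemize}
\item $n\le g+2$;
\item $\ell=2$ and $n=g+3$;
\item $(\ell,m,g)$ is one of $(2,2,0)$, $(2,3,1)$, $(2,3,2)$, $(2,4,3)$, $(3,3,5)$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\lfloor g/\ell\rfloor=m-\lceil N/\ell\rceil$ and $\lfloor g/m\rfloor=\ell-\lceil N/m\rceil$. So Theorem \ref{thmall} gives
$$
e^+(\lambda)-e(\lambda)=N+1-\left\lceil\frac N\ell\right\rceil-\left\lceil\frac Nm\right\rceil
$$
for either partition. The invariants are therefore balanced exactly when $N\le\lceil N/\ell\rceil+\lceil N/m\rceil$. This always holds for $N\le2$, so assume that $N\ge3$.

If $\ell\ge3$, the condition implies $N\le2\lceil N/3\rceil$. This forces $N=4$, and then the condition holds only for $\ell=m=3$.

If $\ell=2$, the condition is $\lfloor N/2\rfloor\le\lceil N/m\rceil$. Since $N\le2m$, the right hand side is at most $2$. The solutions are $N=3$ with any $m$, $N=4$ with $m=2$ or $3$, and $N=5$ with $m=3$ or $4$.
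\end{proof}

For the first partition left open in \cite{cvz} we obtain

\begin{cor}
Let $n=6$ and let $L$ be non-special, so that $g\le5$. Then the least scrollar invariant of $(3,3)$ is the gonality of $C$. For a general covering the five invariants are as follows.
$$
\begin{array}{c|c@{\qquad}c|c}
g&\text{invariants}&g&\text{invariants}\\ \hline
0&1,2,2,2,3&3&3,3,3,3,4\\
1&2,2,2,3,3&4&3,3,4,4,4\\
2&2,3,3,3,3&5&4,4,4,4,4
\end{array}
$$
\end{cor}

\begin{proof}
The first statement is Lemma \ref{lemvan}(c). For $1\le g\le5$ the invariants are balanced by Theorem \ref{thmbal} and have sum $2(g+5)$, which determines them. For $g=0$ use \eqref{eqall}.
\end{proof}

\section{Comments and questions}

\noindent{\bf Comment 8.1.} The hypothesis that $L$ is non-special cannot be removed from Lemma \ref{lemvan}. Project a smooth plane quartic from a general point of the plane. Then $L=K_C$ and $\pi_*\cO_C=\bigoplus_{j=0}^3\cO(-j)$. Proposition \ref{propupper} gives $e(2,2)\le2$, whereas $d_1=3$.

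\medskip
\noindent{\bf Comment 8.2.} For $n\le g$ the least invariant need not be a term of the gonality sequence, even on a general curve. If $g\ge7$ is odd and $n=2m=g-1$, the invariants of $(m,m)$ are positive and their average is $\frac{g^2-1}{2(g-2)}$. This is less than the gonality $\frac{g+3}2$ of a general curve.

\medskip
\noindent{\bf Question 8.3.} Is there an explicit value for $n_0$ in Theorem \ref{thmmain}, depending only on $g$ and $\ell$? (For $\ell=2$ one can take $n_0=\max\{2g-1,g+2\}$ by Theorem \ref{thmeff}.)

\medskip
\noindent{\bf Question 8.4.} Suppose that $\lambda_1\le N$, $\ell(\lambda)\le N$ and $|b(\lambda)-g|\le1$, and that $\lambda$ is neither large nor rectangular. When are the invariants of a general covering balanced? (Compare Proposition \ref{propbal}(iii).)

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris: \emph{Geometry of Algebraic Curves I}. Grundlehren Math. Wiss. 267, Springer (1985).

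\bibitem{b} E. Ballico: \emph{A remark on linear series on general $k$-gonal curves}. Boll. Un. Mat. Ital. A (7) 3 (1989), 195--197.

\bibitem{br} A. Berele and A. Regev: \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}. Adv. Math. 64 (1987), 118--175.

\bibitem{bh} C. Bopp and M. Hoff: \emph{Resolutions of general canonical curves on rational normal scrolls}. Arch. Math. 105 (2015), 239--249.

\bibitem{bp} G. Bujokas and A. Patel: \emph{Invariants of a general branched cover of $\PP^1$}. Int. Math. Res. Not. IMRN (2021).

\bibitem{cvz} W. Castryck, F. Vermeulen and Y. Zhao: \emph{Scrollar invariants, syzygies and representations of the symmetric group}. J. Reine Angew. Math. 796 (2023), 117--159. Numbering as in arXiv:2201.06322.

\bibitem{ckp} J. Choe, S. Kwak and J. Park: \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}. arXiv:2307.03405.

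\bibitem{el} L. Ein and R. Lazarsfeld: \emph{The gonality conjecture on syzygies of algebraic curves of large degree}. Publ. Math. IH\'ES 122 (2015), 301--313.

\bibitem{j} G. D. James: \emph{The Representation Theory of the Symmetric Groups}. Lecture Notes in Math. 682, Springer (1978).

\bibitem{ll} A. Landesman and D. Litt: \emph{Geometric local systems on very general curves and isomonodromy}. J. Amer. Math. Soc. 37 (2024), 683--729.

\bibitem{l} R. Lazarsfeld: \emph{Positivity in Algebraic Geometry I}. Springer (2004).

\bibitem{mu} S. Mukai: \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}. Nagoya Math. J. 81 (1981), 153--175.

\bibitem{m} D. Mumford: \emph{Abelian Varieties}. Oxford University Press (1970).

\bibitem{oss} C. Okonek, M. Schneider and H. Spindler: \emph{Vector Bundles on Complex Projective Spaces}. Progr. Math. 3, Birkh\"auser (1980).

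\bibitem{ps} C. Peskine and L. Szpiro: \emph{Dimension projective finie et cohomologie locale}. Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem{s} R. P. Stanley: \emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press (1999).

\bibitem{v} F. Vermeulen: \emph{Scrollar invariants, syzygies and representations of the symmetric group II}. arXiv:2306.05269.

\end{thebibliography}
\end{document}
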